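\documentclass[11pt,leqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage[margin=1.2in]{geometry}
\usepackage{hyperref}
\allowdisplaybreaks
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}{Corollary}[section]
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\K}{\mathfrak{K}}
\newcommand{\bK}{\overline{\mathfrak{K}}}
\newcommand{\aaa}{\mathfrak{a}}
\newcommand{\ula}{\underline{\mathfrak{a}}}
\newcommand{\dat}{\mathfrak{d}}
\newcommand{\ee}{\mathfrak{e}}
\newcommand{\pp}{\mathfrak{p}}
\newcommand{\eps}{\varepsilon}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\Xo}{\mathring{\mathcal{X}}}
\newcommand{\So}{\mathring{S}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
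\newcommand{\cG}{\mathcal{G}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\dd}{\,\mathrm{d}}

\title[Sharp singular limits in fractional nonlinear acoustics]{Sharp singular limits for nonlinear acoustic equations of fractional higher order}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Intense sound in media whose heat flux relaxes with memory is modeled by fractional Jordan--Moore--Gibson--Thompson equations. We determine how well the Westervelt, Kuznetsov, and Blackstock equations approximate them when the relaxation time $\tau$ is small. All fractional orders $\alpha\in(0,1]$ are admitted, and the data need not be small. Every non-degenerate solution of the limiting equation is the strong limit of solutions of the relaxed one, on each compact part of its lifespan, and on the whole half-line if its dissipation is finite. We also find the optimal rate in the energy norm. For data of natural regularity it is $\tau^\alpha$ if $\alpha<1/2$, $(\tau\log(1/\tau))^{1/2}$ if $\alpha=1/2$, and $\tau^{1/2}$ if $\alpha>1/2$. For smoother data it is $\tau^\alpha$ in the entire range. These statements are special cases of results for general memory kernels.
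\end{abstract}
\maketitle

\section{Introduction}\label{Sec:Intro}
In tissue and similar media, the heat flux responds to a temperature gradient with a delay and with memory. For high-intensity ultrasound this leads to quasilinear equations whose order in time lies between two and three. We study the class
\begin{equation}\label{eq}
\tau^a\K*(u_{tt}-c^2\Delta u)_t+u_{tt}-c^2\Delta u-\delta\Delta u_t+\cN(u)=f
\end{equation}
on a bounded domain, with homogeneous Dirichlet conditions and initial data $(u_0,u_1,u_2)$. Here $*$ is the Laplace convolution in time, $\tau$ is the relaxation time, $a,c,\delta>0$ are fixed, and $\cN$ is a nonlinearity of Westervelt, Kuznetsov, or Blackstock type. The main examples of kernels are
\begin{equation}\label{Abel}
\K(t)=\frac{t^{-\alpha}}{\Gamma(1-\alpha)}\quad(0<\alpha<1),\qquad \K=\delta_0\quad(\alpha=1),\qquad\text{with }a=\alpha .
\end{equation}
They give the fractional Jordan--Moore--Gibson--Thompson (JMGT) equation of \cite{KN22} and the classical one of \cite{Jordan}. At $\tau=0$ one initial condition is lost, and \eqref{eq} becomes the strongly damped equation
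\begin{equation}\label{limit}
u_{tt}-c^2\Delta u-\delta\Delta u_t+\cN(u)=f .
\end{equation}

The closest earlier work is that of Nikoli\'c \cite{Nik}. She proved that \eqref{eq} is well-posed uniformly in $\tau$ on a finite interval $(0,T)$, for data that are small depending on $T$. Her kernels are coercive and have a resolvent in $L^2(0,T)$, which in \eqref{Abel} means $\alpha>1/2$. For the Westervelt nonlinearity she showed that the solutions $u^\tau$ of \eqref{eq} and $u$ of \eqref{limit} satisfy
\begin{equation}\label{old}
\|u^\tau-u\|_{L^\infty(L^2)}+\|u^\tau-u\|_{L^2(H^1)}\le C\tau^a ,
\end{equation}
and she gave a counterpart, one derivative higher, for the Blackstock nonlinearity; see \cite[Theorems 4.1, 5.1, and 7.1]{Nik}. Rates in the energy norm and rates for the Kuznetsov nonlinearity were left open there.

Our aim is to settle these two questions and to remove the restrictions on the order, on the size of the data, and on the time horizon. Let $m=0$ for the Westervelt nonlinearity with data in $H^2\times H^1\times L^2$, and let $m=1$ for any of the three nonlinearities with data in $H^3\times H^2\times H^1$. Let $T\le\infty$, and let $u$ be a non-degenerate solution of \eqref{limit} on $(0,T)$, of any size, in the space $\cX$ defined in Section~\ref{Sec:Prelim}. Without any hypothesis on a resolvent, we prove that $u^\tau$ exists on $(0,T)$ for small $\tau$, converges to $u$ in the full norm of $\cX$, and satisfies
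\begin{equation}\label{new1}
\|u^\tau-u\|_{L^\infty(H^{m+1})}+\|u^\tau_t-u_t\|_{L^2(H^m)}\le C\tau^a .
\end{equation}
This gains a derivative over \eqref{old}. The remaining part of the energy norm behaves differently. For the kernels \eqref{Abel} and small $\tau$, we obtain
\begin{equation}\label{new2}
\|u^\tau_t-u_t\|_{L^\infty(H^m)}\le C\begin{cases}\tau^\alpha,&0<\alpha<1/2,\\ (\tau\log(1/\tau))^{1/2},&\alpha=1/2,\\ \tau^{1/2},&1/2<\alpha\le1 .\end{cases}
\end{equation}
We show that \eqref{new1} and \eqref{new2} are optimal, including the logarithm, and we identify the optimal rate for every non-negative non-increasing kernel. Thus the rate $\tau^\alpha$ in the energy norm fails in general in the range of $\alpha$ covered by \cite{Nik}. It holds for all $\alpha\in(0,1]$ if $m=1$ and $f\in L^\infty(0,T;L^2(\Omega))$.

Our starting point is the idea from \cite{Nik} of testing with $u_{tt}-c^2\Delta u$. We modify this test function by a corrector that solves a Volterra equation. The corrector absorbs the slowly decaying tail of the kernel and the boundary values of the gradient nonlinearity, and it leads to estimates on the half-line. We then invert the linearization at the limiting solution uniformly in $\tau$, in a strong and in a weak norm. This reduces the nonlinear singular limit to a linear one with constant coefficients, where a dyadic decomposition in time yields \eqref{new2}.

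For $\K=\delta_0$, weak convergence as $\tau\searrow0$ goes back to \cite{KN19}. Bongarti, Charoenphon, and Lasiecka \cite{BCL} treated the Westervelt nonlinearity with this kernel, for data that are small in a lower topology. They proved strong convergence in $H^2\times H^1$ on the half-line and, for smoother data, the rate $\tau^{1/2}$ in that space on finite intervals. Time-uniform rates for the linear third-order equation on the whole space can be found in \cite{CT}, and a semi-discrete version of \eqref{old} in \cite{Nik26}. Large solutions may blow up \cite{NW}; the survey \cite{Kal26} contains further references. For fractional kernels, linear equations are studied in \cite{Mel}, where rates in weak norms are obtained with time-integrated test functions. Weak limits of nonlinear equations with two kernels are the subject of \cite{KN24}. Related but different models, with the memory in the damping term, are analyzed in \cite{KMN1,KMN2,MS}.

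Section~\ref{Sec:Models} describes the nonlinearities, and Section~\ref{Sec:Prelim} the function spaces and kernels. Section~\ref{Sec:Uniform} contains the uniform estimates and the global result for small data, Theorem~\ref{Thm:small}. The linear singular limit is treated in Section~\ref{Sec:Linear}. Our main results, Theorems~\ref{Thm:main}, \ref{Thm:full}, and~\ref{Thm:sharp}, are proved in Section~\ref{Sec:Nonlinear}.

\section{Acoustic models with thermal relaxation}\label{Sec:Models}
Equation \eqref{eq} arises when the heat flux $\boldsymbol q$ in Fourier's law is replaced by $\boldsymbol q+\tau^a\K*\boldsymbol q_t$; see \cite{KN22,Nik} for the derivation. The constants $c$ and $\delta$ are the speed and the diffusivity of sound. We treat the usual nonlinearities together by setting
\[
\cN(u)=k_0(u^2)_{tt}+k_1(u_t^2)_t+2k_2c^2u_t\Delta u+k_3(|\nabla u|^2)_t,\qquad k_0,\dots,k_3\in\R .
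\]
The Westervelt equation in pressure form has $k_1=k_2=k_3=0$, the Kuznetsov equation has $k_0=k_2=0$, and the Blackstock equation has $k_0=k_1=0$. We work at one of two regularity levels:
\begin{itemize}
\item $m=0$, in which case we assume $k_1=k_2=k_3=0$;
\item $m=1$, in which case all four constants are arbitrary.
\end{itemize}
The coefficient of $u_{tt}$ in \eqref{limit} is
\[
\aaa(u)=1+2k_0u+2k_1u_t .
\]
We call $u$ \emph{non-degenerate} if $\inf_{\Omega\times(0,T)}\aaa(u)>0$.

\section{Preliminaries and the class of memory kernels}\label{Sec:Prelim}
Let $\Omega\subset\R^d$, $d\le3$, be a bounded domain of class $C^{m+1,1}$; for $m=0$ it may instead be convex. Fix $T\in(0,\infty]$ and $\bar\tau>0$, and write
\[
\eps=\tau^a\in[0,\bar\eps],\quad\bar\eps=\bar\tau^a,\qquad A=-\Delta,\qquad \Box u=u_{tt}+c^2Au,\qquad E(t)=e^{-t}.
\]

\noindent\emph{Notation.} Constants hidden in $\lesssim$ depend neither on $\tau$ nor on the subinterval $(0,t)\subset(0,T)$ under consideration. A prime denotes the time derivative and a hat the Laplace transform. We abbreviate $L^p(0,t;X)$ to $L^p_t(X)$, and we drop the subscript $t$ from all spaces when $t=T$. The spaces $V_{-1},V_0,V_1,V_2$ are $H^{-1}$, $L^2$, $H^1_0$, and $H^2\cap H_0^1$ on $\Omega$. They are the domains of the powers $j/2$, $j=-1,0,1,2$, of the Dirichlet Laplacian, whose $L^2$-normalized eigenpairs we denote by $(\lambda_i,\phi_i)$.

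\medskip
\noindent\emph{Spaces of solutions.} The Banach space $\cX_t$ consists of the $H_0^1$-valued functions with finite norm $\|u\|_{\cX_t}=\|u\|_{L^\infty_t(H^{m+2})}+[u]_t$, where
\[
[u]_t=\|u_t\|_{L^\infty_t(V_{m+1})}+\|u_t\|_{L^2_t(V_{m+1})}+\|u_{tt}\|_{L^2_t(V_m)} .
\]
For $u\in\cX$, the pair $(u,u_t)$ is weakly continuous in $H^{m+2}\times V_{m+1}$, and $\aaa(u)$ is continuous with values in $C(\overline\Omega)$ by interpolation. On the closed subspace $\Xo=\{w\in\cX:w(0)=w_t(0)=0\}$ we also use the weaker norms
\[
\|w\|_{\cY_t}=\|w\|_{L^\infty_t(V_{m+1})}+\|w_t\|_{L_t^2(V_m)},\qquad
\|w\|_{\cE}=\inf\sum_j\|w_j\|_{\cX}^{1/2}\|w_j\|_{\cY}^{1/2}.
\]
The infimum runs over all finite decompositions $w=\sum_jw_j$ in $\Xo$, as in the $J$-method of real interpolation. A linear operator on $\Xo$ that has norm at most $C$ with respect to both $\cX$ and $\cY$ has norm at most $C$ with respect to $\cE$. Since $\|w_t(t)\|_{V_m}^2=2\int_0^t(w_t,w_{tt})_{V_m}\dd s$, we have
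\begin{equation}\label{Enorm}
\|w_t\|_{L^\infty(V_m)}\lesssim\|w\|_{\cE}\le\|w\|_{\cX}^{1/2}\|w\|_{\cY}^{1/2}\lesssim\|w\|_{\cX}.
\end{equation}

\noindent\emph{Spaces of data.} We split source terms as $F=F_1+F_2$, with $F_2$ locally absolutely continuous in $V_{m-1}$. Taking infima over all such splittings, we put
\begin{align*}
\|F\|_{\cG_t}&=\inf\big\{\|F_1\|_{L^2_t(V_m)}+\|F_2(0)\|_{V_{m-1}}+\|F_2'\|_{(L^1_t+L^2_t)(V_{m-1})}\big\},\\
\|F\|_{\cF_t}&=\inf\big\{\|F_1\|_{L^2_t(V_m)}+\|F_2(0)\|_{V_{m-1}}+\|F_2'\|_{(L^1_t+L^2_t)(V_{m-1})}+\|F_2\|_{(L_t^2+L_t^\infty)(H^m)}\big\},\\
\|F\|_{\cH_t}&=\inf\big\{\|F_1\|_{L^2_t(V_m)}+\|F_2(0)\|_{V_{m-1}}+\|F_2'\|_{L^2_t(V_{m-1})}+\|F_2\|_{L_t^2(H^m)}\big\}.
\end{align*}
Then $\|F\|_{\cG_t}\le\|F\|_{\cF_t}\le\|F\|_{\cH_t}$. The first two spaces are auxiliary. The third one is $\cH=L^2(L^2)$ if $m=0$ and $\cH=L^2(H_0^1)+\big(L^2(H^1)\cap H^1(L^2)\big)$ if $m=1$. The data of \eqref{eq} will always be
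\[
\dat=(u_0,u_1,u_2,f)\in(H^{m+2}\cap H_0^1)\times V_{m+1}\times V_m\times\cH,
\]
and $\|\dat\|$ is the sum of the four norms. We also set
\[
I_\eps=\|u_0\|_{H^{m+2}}+\|u_1\|_{V_{m+1}}+\sqrt\eps\,\|u_2\|_{V_m},\qquad Y_0=u_2+c^2Au_0 .
\]

\noindent\emph{Assumptions on the kernel.} Let $\cW=\R\delta_0\oplus L^1(0,T)$, a Banach algebra under convolution. We assume the following throughout.
\begin{itemize}
\item[(K1)] $\K=\K_1+1*J$, where $J\in L^1(0,T)$ and $\K_1\in\kappa\delta_0+L^1(0,T)$ for some $\kappa\ge0$.
\item[(K2)] For each finite $t\le T$ there is $C_t\geq 0$ such that
\[
\int_0^t(\K*y')\,y\dd s\ge-C_t|y(0)|^2\qquad\text{for all }y\in H^1(0,t).
\]
\end{itemize}
For $T<\infty$ one can take $J=0$, so these conditions follow from $(\mathcal A_1)$ and $(\mathcal A_3)$ of \cite{Nik}. The resolvent condition $(\mathcal A_2)$ made there is not needed. The constant $C_t$ also works on every shorter interval, as one sees by preceding $y$ with an interval on which it equals $y(0)$. Since $1-E*1=E$, condition (K1) gives
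\[
M:=\K-E*\K=\K_1-E*\K_1+E*J\in\cW .
\]
The symbol $\Phi(z)=z\hat\K(z)=z\hat\K_1(z)+\hat J(z)$ is continuous on $\operatorname{Re}z\ge0$ when $T=\infty$.

\medskip
\noindent\emph{Notion of solution.} We write $D\xi=h$ if $\K*\xi=1*h$, and we read the leading term of \eqref{eq} as the Caputo-type derivative $\eps D(\Box u-Y_0)$. Thus $u\in\cX$ is a \emph{solution} of \eqref{eq} if $u(0)=u_0$, $u_t(0)=u_1$, and
\begin{equation}\label{sol}
\eps\K*(\Box u-Y_0)+1*(\Box u+\cN(u)-f)+\delta A(u-u_0)=0 .
\end{equation}
For $\eps=0$ this defines solutions of \eqref{limit}. Linear equations are understood in the same way. If $\tilde\K*\K=1$ for some $\tilde\K\in L^2(0,T)$ and $\eps>0$, then $\Box u-Y_0=\tilde\K*D(\Box u-Y_0)$ is continuous in $H^{-1}$ and vanishes at $t=0$. In that case $u_{tt}(0)=u_2$, as in \cite{Nik}.

\begin{remark}[On the boundary values of $\Delta u$]
At the level $m=1$, solutions are sought in \cite[Section 6]{Nik} with $\Delta u=0$ on $\partial\Omega$, for arbitrary $f\in L^2(H^1)$. Taking the trace of \eqref{sol} shows that this forces $f=2k_3\nabla u\cdot\nabla u_t$ on $\partial\Omega$, which fails in general, for instance when $k_3=0$ and $f$ is a nonzero constant. We therefore impose no boundary condition on $\Delta u$ or $\Delta u_0$. In exchange, we ask for a time derivative in $L^2(L^2)$ of the part of $f$ that does not vanish on $\partial\Omega$.
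\end{remark}

Fix $\chi\in C^\infty([0,\infty);[0,1])$ with $\chi=1$ near $0$ and $\chi=0$ on $[1,\infty)$. By (K1),
\begin{equation}\label{tail}
\K*\chi'\in L^\infty(0,T),\qquad(\K*\chi')(0)=0,\qquad(\K*\chi')'=\K_1*\chi''+J*\chi'\in L^1(0,T).
\end{equation}

\begin{lemma}\label{Lem:kernel}
\textup{(i)} If $t\le T$ is finite, $\xi,D\xi\in L^2(0,t)$, and $b\in\R$, then
\[
\int_0^tD\xi\,(\xi+\chi b)\dd s\ge-C|b|\big(|b|+\|\xi\|_{L^2(0,t)}\big),
\]
with $C$ independent of $t$.

\textup{(ii)} The equation $\delta\ee_\eps+\eps c^2\K*\ee_\eps+c^2\,1*\ee_\eps=1$ has a solution $\ee_\eps\in W^{1,1}(0,T)$ that depends continuously on $\eps\in[0,\bar\eps]$.
\end{lemma}
\begin{proof}
(i) The functions $\xi_n=ne^{-n\,\cdot}*\xi\in H^1(0,t)$ satisfy $\xi_n(0)=0$ and $\K*\xi_n'=ne^{-n\,\cdot}*D\xi$. We apply (K2) to $\xi_n+\chi(t)b$ and let $n\to\infty$. Since $\chi(t)=0$ for $t\ge1$, this gives
\[
\int_0^tD\xi(s)\,(\xi(s)+\chi(t)b)\dd s\ge-C_{\min\{1,T\}}\,b^2 .
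\]
The remaining term is $b\int_0^tD\xi(s)(\chi(s)-\chi(t))\dd s=-b\int_0^t(\K*\xi)\chi'\dd s$. Its modulus is at most $C|b|\|\xi\|_{L^2(0,t)}$, because $\chi'$ is supported in $[0,1]$.

(ii) We have $(\delta_0+1)*(\delta_0-E)=\delta_0$. Convolution with $\delta_0-E$ therefore turns the equation into the equivalent one
\[
\mu_\eps*\ee_\eps=E,\qquad\mu_\eps=\delta\,(\delta_0-E)+c^2E+\eps c^2M\in\cW .
\]
An element of $\cW$ with a nonzero atom at $0$ is invertible if $T<\infty$. If $T=\infty$, it is invertible provided that, in addition, its Laplace transform has no zero in $\operatorname{Re}z\ge0$. The latter is the Paley--Wiener theorem; see \cite[Ch.~2, Theorems 3.1 and 4.1]{GLS} for both facts.

The atom of $\mu_\eps$ is $\delta+\eps c^2\kappa>0$. Let $T=\infty$ and $\operatorname{Re}z=\sigma>0$. Applying (K2) to the real and imaginary parts of $y(s)=e^{zs}-1$ gives
\[
0\le\operatorname{Re}\int_0^t(\K*y')\,\bar y\dd s=\big(\operatorname{Re}\Phi(z)+o(1)\big)\frac{e^{2\sigma t}}{2\sigma}\qquad\text{as }t\to\infty .
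\]
Hence $\operatorname{Re}\Phi\ge0$ on the closed right half-plane, and $(1+z)\hat\mu_\eps(z)=\delta z+c^2+\eps c^2\Phi(z)$ does not vanish there. So $\mu_\eps$ is invertible in either case. The claim follows because inversion is continuous in $\cW$ and $\mu\mapsto\mu*E$ is bounded from $\cW$ to $W^{1,1}(0,T)$.
\end{proof}

\noindent\emph{Monotone kernels.} We call $\K\neq0$ \emph{monotone} if $\K=\kappa\delta_0+k$, where $\kappa\ge0$ and $k\in L^1_{\mathrm{loc}}([0,\infty))$ is non-negative and non-increasing. For such kernels we define
\begin{equation}\label{eta}
\bK(t)=\frac1t\Big(\kappa+\int_0^tk\dd s\Big),\qquad
\eta(\tau)=\Big(\int_0^1\min\{1,\tau^a\bK(t)\}^2\dd t\Big)^{1/2}.
\end{equation}
The function $\bK$ is positive and non-increasing, and $t\bK(t)$ is non-decreasing. In particular, $\eps\lesssim\eta(\tau)$. For the kernels \eqref{Abel} we have $\tau^a\bK(t)=(\tau/t)^\alpha/\Gamma(2-\alpha)$, so for small $\tau$ the quantity $\eta(\tau)$ is comparable to the right-hand side of \eqref{new2}.

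Part (ii) of the next lemma is a form of the standard convexity inequality for Volterra operators; see, for example, \cite{GLS,Zac}.

\begin{lemma}\label{Lem:monotone}
A monotone kernel satisfies \textup{(K1)} and \textup{(K2)} with $T=\infty$, and the following statements hold.
\begin{itemize}
\item[(i)] For real $z>0$ we have $\Phi(z)\ge\frac12\bK(1/z)$. Moreover, $\K_1$ can be chosen so that, for $L\ge1$ and real $\omega\neq0$,
\begin{equation}\label{symbol}
(L+|\omega|)\,|\hat\K_1(i\omega)|\le8\,\bK(1/L)\max\{|\omega|/L,\,L/|\omega|\}.
\end{equation}
\item[(ii)] Let $H$ be a Hilbert space, and let $\Psi:H\to\R$ be convex with Lipschitz gradient and $\Psi(0)=0$. If $v\in H^1(0,t;H)$ and $v(0)=0$, then
\[
\int_0^t(\K*v',\nabla\Psi(v))_H\dd s\ge(\K*\Psi(v))(t).
\]
\end{itemize}
\end{lemma}
\begin{proof}
Extend $k$ and $v$ by zero to negative times. Write $k(s)=\nu((s,\infty])$ a.e., with a non-negative measure $\nu$ on $(0,\infty]$. By Fubini's theorem,
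\[
(\K*v')(s)=\kappa v'(s)+\int\big(v(s)-v(s-h)\big)\,\nu(\mathrm dh)\qquad\text{for a.e. }s .
\]
The same formula holds for $\Psi(v)$. Convexity therefore gives $(\K*v',\nabla\Psi(v))_H\ge\K*(\Psi(v))'$, and integration proves (ii). The choice $v=y-y(0)$, $\Psi(v)=\frac12(v+y(0))^2-\frac12y(0)^2$ yields (K2).

By monotonicity, $\|k-k(\cdot-h)\|_{L^1(0,\infty)}\le2\int_0^hk\dd s$. So (K1) holds with
\[
J=k-k(\cdot-1),\qquad\K_1=\kappa\delta_0+\int_0^1\big(k-k(\cdot-h)\big)\dd h,
\]
and both have norm at most $2\bK(1)$ in $\cW$. Furthermore, for $\operatorname{Re}z>0$,
\[
\Phi(z)=\kappa z+\int(1-e^{-zh})\,\nu(\mathrm dh),\qquad\bK(1/|z|)=\kappa|z|+\int\min\{1,|z|h\}\,\nu(\mathrm dh).
\]
This gives the lower bound in (i) and $|\Phi(z)|\le2\bK(1/|z|)$. Since $z\hat\K_1=\Phi-\hat J$, we obtain $\langle\omega\rangle|\hat\K_1(i\omega)|\le4\bK(1/\langle\omega\rangle)$ with $\langle\omega\rangle=\max\{1,|\omega|\}$. Now \eqref{symbol} follows from the monotonicity of $\bK(t)$ if $|\omega|\le L$, and from that of $t\bK(t)$ if $|\omega|\ge L$.
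\end{proof}

\section{Uniform estimates}\label{Sec:Uniform}
We begin with the linear equation
\begin{equation}\label{lin}
\eps D(\Box u-Y_0)+\aaa(x,t)u_{tt}+c^2Au+\delta Au_t=F,\qquad(u,u_t)|_{t=0}=(u_0,u_1).
\end{equation}
Its coefficient need not be close to one. We assume only that
\begin{equation}\label{coeff}
\aaa\ge\ula>0,\qquad\beta:=\|\aaa-1\|_{H^2(\Omega)}\in L^2(0,T)\cap L^\infty(0,T).
\end{equation}

\begin{proposition}\label{Prop:lin}
Let $\eps\in[0,\bar\eps]$ and $t\in(0,T]$.
\begin{itemize}
\item[(i)] Under \eqref{coeff}, every solution $u\in\cX_t$ of \eqref{lin} satisfies
\begin{equation}\label{apriori}
[u]_t\lesssim I_\eps+\|F\|_{\cG_t},\qquad\|u\|_{\cX_t}\lesssim I_\eps+\|F\|_{\cF_t}.
\end{equation}
The constants depend on $\aaa$ only through $\ula$ and a bound for $\beta$ in $L^2\cap L^\infty$.
\item[(ii)] If $\aaa=1$ and $F\in\cF_t$, then \eqref{lin} has a unique solution in $\cX_t$.
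\end{itemize}
\end{proposition}
\begin{proof}
\emph{The corrector.} Split $F=F_1+F_2$, and put
\begin{equation}\label{corrector}
\tilde F_2=F_2-\eps(\K*\chi')u_2,\qquad q=Au_0+\ee_\eps*(\tilde F_2-c^2Au_0),\qquad\psi=q'.
\end{equation}
Then $q(0)=Au_0$ and $\psi=\ee_\eps\,(\tilde F_2(0)-c^2Au_0)+\ee_\eps*\tilde F_2'$. The equation for $\ee_\eps$ gives
\[
\delta q'+\eps c^2\K*q'+c^2q=\tilde F_2 .
\]
By Lemma~\ref{Lem:kernel}(ii), $\ee_\eps$ is bounded in $W^{1,1}(0,T)\subset L^1\cap L^\infty$, uniformly in $\eps$. Young's convolution inequality and \eqref{tail} show that
\begin{equation}\label{psi}
\begin{aligned}
\|\psi\|_*&:=\|\psi\|_{(L^2_t\cap L_t^\infty)(V_{m-1})}+\|\psi'\|_{(L^1_t+L^2_t)(V_{m-1})}\\
&\ \lesssim I_\eps+\|F_2(0)\|_{V_{m-1}}+\|F_2'\|_{(L_t^1+L_t^2)(V_{m-1})}
\end{aligned}
\end{equation}
and, whenever the right-hand side is finite,
\begin{equation}\label{q}
\|q\|_{L_t^\infty(H^m)}\lesssim I_\eps+\|F_2\|_{(L^2_t+L_t^\infty)(H^m)} .
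\end{equation}
Set $v=u_t$, $\theta=Au-q$, and $y=u_{tt}+c^2\theta$. Then
\[
\Box u-Y_0=(y-\chi u_2)+(\chi-1)u_2+c^2(q-q(0)),
\]
and $D(\chi-1)=\K*\chi'$. Hence \eqref{lin} is equivalent to the system
\begin{equation}\label{system}
\left\{\begin{aligned}
&v'+c^2\theta=y,\qquad\theta'=Av-\psi,\qquad v(0)=u_1,\quad\theta(0)=0,\\
&\eps D(y-\chi u_2)+y+b+\delta\theta'=F_1,
\end{aligned}\right.
\end{equation}
with $b=(\aaa-1)v'$.

\smallskip\noindent\emph{Choice of the inner product.} For $m=0$ let $(\cdot,\cdot)$ be the $L^2$ inner product. For $m=1$ let $(g,h)=(\nabla g,\nabla h)_{L^2}+\Lambda(g,h)_{L^2}$. Write $|\cdot|$ for the corresponding norm on $V_m$. For $h\in H_0^1$,
\[
|(h\nabla\aaa,\nabla h)_{L^2}|\le\|\nabla\aaa\|_{L^6}\|h\|_{L^3}\|\nabla h\|_{L^2}\lesssim\beta\,\|h\|_{L^2}^{1/2}\|\nabla h\|_{L^2}^{3/2}.
\]
We can thus fix $\Lambda$ so large that, at both levels,
\begin{equation}\label{coercive}
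(\aaa h,h)\ge\tfrac12\ula|h|^2,\qquad|(\aaa-1)h|\lesssim\beta|h|\qquad\text{for }h\in V_m .
\end{equation}
The eigenfunctions remain orthogonal, and $|A^{1/2}\cdot|$ is an equivalent norm on $V_{m+1}$. On finite sums of eigenfunctions, $|(g,h)|\lesssim\|g\|_{V_{m-1}}\|h\|_{V_{m+1}}$.

\smallskip\noindent\emph{Estimates for finitely many modes.} Suppose that all functions in \eqref{system} take values in the span of finitely many eigenfunctions, and let $b\in L_t^2(V_m)$ be arbitrary. For finite $s\le t$ put
\begin{align*}
N&=\|u_1\|_{V_{m+1}}+\sqrt\eps\,\|u_2\|_{V_m}+\|F_1\|_{L^2_t(V_m)}+\|\psi\|_*,\\
Z(s)&=\sup_{(0,s)}\big(|A^{1/2}v|+|\theta|\big)+\|y\|_s,
\end{align*}
where $\|\cdot\|_s$ is the norm of $L^2(0,s;V_m)$. We test the last equation of \eqref{system} with $y$. The first two equations give
\[
(\theta',y)=\frac{\mathrm d}{\mathrm dt}\Big\{\tfrac12|A^{1/2}v|^2+\tfrac{c^2}2|\theta|^2-(\psi,v)\Big\}+(\psi',v).
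\]
Applying Lemma~\ref{Lem:kernel}(i) to each mode, we obtain
\begin{equation}\label{E1}
\int_0^s(y+b,y)\dd s'+\frac\delta2|A^{1/2}v(s)|^2+\frac{\delta c^2}2|\theta(s)|^2\le CN\big(N+Z(s)+\|A^{1/2}v\|_s\big).
\end{equation}
We next claim that
\begin{equation}\label{E2}
\|\theta\|_s+\|A^{1/2}v\|_s\lesssim R:=N+Z(s)+\|b\|_s .
\end{equation}
Let $\vartheta=E*\theta'=\theta-E*\theta$. Convolving the equations with $E$, and using $E*D\xi=M*\xi$, we find
\begin{align*}
\delta\vartheta&=E*(F_1-y-b)-\eps M*(y-\chi u_2),\\
E*v&=A^{-1}(\vartheta+E*\psi),\\
c^2E*E*\theta&=E*E*y-E*v+E*E*v+(E*E)u_1 .
\end{align*}
These identities show in turn that $\vartheta$, $E*v$, and $E*E*\theta$ are bounded by $CR$ in the norm $\|\cdot\|_s$. The same then holds for $\theta=\vartheta+E*\vartheta+E*E*\theta$. Finally,
\begin{align*}
\int_0^s|A^{1/2}v|^2\dd s'&=\int_0^s(\theta'+\psi,v)\dd s'\\
&=(\theta,v)(s)-\int_0^s(\theta,y-c^2\theta)\dd s'+\int_0^s(\psi,v)\dd s'\lesssim R^2+N\|A^{1/2}v\|_s ,
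\end{align*}
which proves \eqref{E2}. If $b=0$, then \eqref{E1} and \eqref{E2} give
\begin{equation}\label{E3}
Z(s)+\|\theta\|_s+\|A^{1/2}v\|_s\lesssim N .
\end{equation}

\noindent\emph{Proof of \textup{(i)}.} Let $u\in\cX_t$ be a solution, so that $b=(\aaa-1)v'\in L^2_t(V_m)$. Project \eqref{system} onto the first $n$ modes. Estimate \eqref{E3}, with $F_1-b$ in place of $F_1$, is uniform in $n$. It shows that $Z(s)$ is finite for the unprojected functions. We may therefore let $n\to\infty$ in \eqref{E1} and \eqref{E2}. Since $b=(\aaa-1)(y-c^2\theta)$, it follows from \eqref{coeff} and \eqref{coercive} that
\[
\|b\|_s\lesssim Z(s),\qquad(y+b,y)=(\aaa y,y)-c^2((\aaa-1)\theta,y)\ge\tfrac14\ula|y|^2-C\beta^2|\theta|^2 .
\]
Consequently $Z(s)^2\lesssim N^2+\int_0^s\beta^2Z^2\dd s'$. As $\beta^2\in L^1(0,T)$, Gr\"onwall's inequality and \eqref{E2} give \eqref{E3} again, with a constant independent of $s$. Together with $v'=y-c^2\theta$ and \eqref{psi}, this is the first estimate in \eqref{apriori}. The second follows from $Au=\theta+q$, \eqref{q}, and elliptic regularity.

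\smallskip\noindent\emph{Proof of \textup{(ii)}.} For $b=0$, each mode of \eqref{system} is uniquely solvable; see Appendix~\ref{App}. By \eqref{E3}, the modes add up to a solution that obeys the same bound. The function $u=u_0+1*v$ satisfies $Au=\theta+q\in L_t^\infty(H^m)$. Hence it belongs to $\cX_t$ and solves \eqref{lin}. Uniqueness follows from (i).
\end{proof}

We denote the solution in (ii) by $S_\eps(u_0,u_1,u_2,F)$, and we put $\So_\eps F=S_\eps(0,0,0,F)$. For $w\in\Xo$ define
\[
\cI_\eps w=\eps\K*\Box w+1*\Box w+\delta Aw,\qquad\text{so that}\qquad\cI_\eps\So_\eps F=1*F .
\]
The function $1*w$ lies in $\cX_t$ for every finite $t\le T$, and $\Box(1*w)=1*\Box w$. It therefore solves \eqref{lin} with zero initial data and source $\cI_\eps w+(\aaa-1)w_t$. Since $\|w\|_{\cY_t}\le[1*w]_t$, the first estimate in \eqref{apriori} gives
\begin{equation}\label{weak}
\|w\|_{\cY_t}\lesssim\|\cI_\eps w+(\aaa-1)w_t\|_{\cG_t}\qquad\text{for }w\in\Xo,\ t\le T .
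\end{equation}
This estimate takes the place of the time-integrated test functions of \cite{Mel,Nik}.

\subsection{Estimates of the nonlinear terms}
Let
\[
B(u,w)=2k_0(uw)_{tt}+2k_1(u_tw_t)_t+2k_2c^2(u_t\Delta w+w_t\Delta u)+2k_3(\nabla u\cdot\nabla w)_t .
\]
This form is bilinear and symmetric, and $\cN(u)=\frac12B(u,u)$. We write
\[
B(u,w)=(\aaa(u)-1)w_{tt}+R_1+R_2,
\]
where
\begin{align*}
R_1&=4k_0u_tw_t+2k_0u_{tt}w+2k_1u_{tt}w_t+2k_2c^2(u_t\Delta w+w_t\Delta u),\\
R_2&=2k_3(\nabla u_t\cdot\nabla w+\nabla u\cdot\nabla w_t).
\end{align*}
For $w\in\Xo$ we also have
\begin{equation}\label{Bint}
\begin{gathered}
1*B(u,w)=(\aaa(u)-1)w_t+G_1+G_2,\\
G_1=2k_0u_tw,\qquad G_2=1*\big(2k_2c^2(u_t\Delta w+w_t\Delta u)+R_2\big).
\end{gathered}
\end{equation}
To $u\in\cX$ we attach the functions of time
\[
p_u=\|u\|_{H^{m+2}}+\|u_t\|_{V_{m+1}}\in L^\infty(0,T),\qquad d_u=\|u_t\|_{V_{m+1}}+\|u_{tt}\|_{V_m}\in L^2(0,T).
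\]
In dimension at most three, multiplication is bounded as a map $H^2\times L^2\to L^2$, $H^1\times H^1\to L^2$, and $H^2\times H^1\to H^1$. If $m=0$, then $R_2=G_2=0$. If $m=1$, each product in $R_1$ and $G_1$ has a factor with zero trace. Estimating term by term, we obtain, a.e.\ in time,
\begin{equation}\label{products}
\begin{aligned}
\|\aaa(u)-1\|_{H^2}&\lesssim p_u,\\
\|R_1\|_{V_m}+\|R_2\|_{H^m}&\lesssim d_up_w+p_u\|w_t\|_{V_{m+1}},&\|R_2'\|_{V_{m-1}}&\lesssim d_up_w+p_ud_w,\\
\|G_1\|_{V_m}&\lesssim d_u\|w\|_{V_{m+1}},&\|G_2'\|_{V_{m-1}}&\lesssim d_u\|w\|_{V_{m+1}}+p_u\|w_t\|_{V_m}.
\end{aligned}
\end{equation}
Also $\|R_2(0)\|_{V_{m-1}}\lesssim p_u(0)p_w(0)$. It follows that
\begin{equation}\label{bilinear}
\|B(u,w)\|_{\cH_t}\lesssim\|u\|_{\cX_t}\|w\|_{\cX_t},\qquad\|1*B(u,w)\|_{\cG_t}\lesssim\|u\|_{\cX_t}\|w\|_{\cY_t},
\end{equation}
the second for $w\in\Xo$. Define $\cT_uw=\So_\eps B(u,w)$. By \eqref{apriori}, \eqref{weak} with $\aaa=1$, and \eqref{bilinear},
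\begin{equation}\label{T}
\|\cT_uw\|_{\mathcal Z}\lesssim\|u\|_{\cX}\|w\|_{\mathcal Z}\qquad\text{for }w\in\Xo,\quad\mathcal Z\in\{\cX,\cY,\cE\}.
\end{equation}
The next result is what allows us to dispense with smallness.

\begin{proposition}\label{Prop:inverse}
Let $u\in\cX\cap L^2(H^{m+2})$ be non-degenerate, and let $\eps\in[0,\bar\eps]$.
\begin{itemize}
\item[(i)] The operator $\mathrm{Id}+\cT_u$ is invertible on $\Xo$. Its inverse is bounded with respect to the norms $\cX$, $\cY$, and $\cE$, uniformly in $\eps$.
\item[(ii)] There is $r_0>0$, independent of $\eps$, such that for $\rho\in\Xo$ with $\|\rho\|_{\cX}\le r_0$, the equation
\begin{equation}\label{quadratic}
w+\cT_uw+\tfrac12\cT_ww=\rho
\end{equation}
has a solution $w\in\Xo$ with $\|w\|_{\mathcal Z}\lesssim\|\rho\|_{\mathcal Z}$ for $\mathcal Z\in\{\cX,\cY,\cE\}$.
\end{itemize}
The same constants work on every subinterval $(0,t)$.
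\end{proposition}
\begin{proof}
(i) Let $\sigma\in[0,1]$, and let $w,\rho\in\Xo$ satisfy $w+\sigma\cT_uw=\rho$. The coefficient $\aaa(\sigma u)=1-\sigma+\sigma\aaa(u)$ satisfies \eqref{coeff} uniformly in $\sigma$, because $p_u\in L^2\cap L^\infty$. The function $\zeta=w-\rho$ solves \eqref{lin} with this coefficient, zero initial data, and source $-\sigma(B(u,\rho)+R_1+R_2)$. Here $R_1$ and $R_2$ are formed from the pair $(u,\zeta)$, and $R_2(0)=0$.

We apply \eqref{apriori} and \eqref{products}, measuring $p_ud_\zeta$ in $L^1$ and all other terms in $L^2$ in time. Splitting the time integrals at $t'$ gives, for $0\le t'<t\le T$,
\begin{equation}\label{steps}
\|\zeta\|_{\cX_t}\le C\big(\|\rho\|_{\cX}+\|\zeta\|_{\cX_{t'}}+\|p_u+d_u\|_{L^2(t',t)}\|\zeta\|_{\cX_t}\big).
\end{equation}
The middle term is absent if $t'=0$. Since $p_u+d_u\in L^2(0,T)$, we can divide $(0,T)$ into finitely many intervals on which $C\|p_u+d_u\|_{L^2}\le1/2$. Induction over these intervals yields $\|\zeta\|_{\cX}\lesssim\|\rho\|_{\cX}$. Hence $\|w\|_{\cX}\lesssim\|\rho\|_{\cX}$, uniformly in $\sigma$ and $\eps$. By the method of continuity, $\mathrm{Id}+\cT_u$ is invertible.

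For $\sigma=1$, \eqref{Bint} also gives
\[
\cI_\eps\zeta+(\aaa(u)-1)\zeta_t=-1*B(u,\rho)-G_1-G_2,
\]
with $G_1,G_2$ formed from $(u,\zeta)$. We apply \eqref{weak}, \eqref{products}, and \eqref{bilinear}, now measuring $p_u\|\zeta_t\|_{V_m}$ in $L^1$. This gives \eqref{steps} with $\cY$ in place of $\cX$, and so $\|w\|_{\cY}\lesssim\|\rho\|_{\cY}$. The bound in $\cE$ follows from the other two.

(ii) Let $C_1$ bound the inverse in the three norms. For small $r_0$, \eqref{T} shows that $w\mapsto(\mathrm{Id}+\cT_u)^{-1}(\rho-\frac12\cT_ww)$ is a contraction of the ball $\|w\|_{\cX}\le2C_1\|\rho\|_{\cX}$ in $\Xo$. Its fixed point satisfies
\[
\|w\|_{\mathcal Z}\le C_1\|\rho\|_{\mathcal Z}+Cr_0\|w\|_{\mathcal Z}.
\]
The last term is finite and can be absorbed if $r_0$ is small.
\end{proof}

\begin{lemma}\label{Lem:unique}
Let $\tau\in[0,\bar\tau]$. If \eqref{eq} has a non-degenerate solution in $\cX$, then it has no other solution in $\cX$ with the same data.
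\end{lemma}
\begin{proof}
Let $u$ be non-degenerate, and let $u+w$ be a second solution. Then $w\in\Xo$ and $w+\cT_{\bar u}w=0$, where $\bar u=u+w/2$. Suppose that $w\neq0$, and let $[0,t_0]$, $t_0<T$, be the maximal initial interval on which $w$ vanishes. On it $\aaa(\bar u)=\aaa(u)$. By continuity, $\bar u$ is non-degenerate on some finite interval $(0,t_1)$ with $t_1>t_0$. Proposition~\ref{Prop:inverse}(i) on $(0,t_1)$ gives $w=0$ there, a contradiction.
\end{proof}

\begin{theorem}[Uniform well-posedness for small data, globally in time]\label{Thm:small}
Let \textup{(K1)} and \textup{(K2)} hold with $T\in(0,\infty]$. There is $r>0$ such that, for all $\tau\in[0,\bar\tau]$ and all data with $I_\eps+\|f\|_{\cH}\le r$, equation \eqref{eq} has a unique solution $u^\tau\in\cX$. It is non-degenerate, and
\[
\|u^\tau\|_{\cX}\lesssim I_\eps+\|f\|_{\cH}.
\]
If \textup{(K1)} and \textup{(K2)} hold on $(0,\infty)$, as they do for \eqref{Abel} with any $\alpha\in(0,1]$, then $r$ and the hidden constant are independent of $T$.
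\end{theorem}
\begin{proof}
Solutions are the fixed points of $u\mapsto S_\eps\dat-\frac12\So_\eps B(u,u)$. By Proposition~\ref{Prop:lin} and \eqref{bilinear}, for small $r$ this map is a contraction of the ball of radius $2\|S_\eps\dat\|_{\cX}\lesssim I_\eps+\|f\|_{\cH}$ in $\cX$. The constants involved are the same on all subintervals. After reducing $r$ we have $\aaa(u^\tau)\ge1/2$, and Lemma~\ref{Lem:unique} gives uniqueness.
\end{proof}

\section{Limiting behavior of the linear equation}\label{Sec:Linear}
We now estimate the error operator of the linear problem with constant coefficients,
\[
\cR_\eps\dat=S_\eps\dat-S_0\dat\in\Xo .
\]

\begin{proposition}\label{Prop:linlimit}
Let $\dat=(u_0,u_1,u_2,f)$ with $f\in\cH$.
\begin{itemize}
\item[(i)] $\|\cR_\eps\dat\|_{\cX}\to0$ as $\eps\searrow0$, uniformly for $u_2$ in bounded subsets of $V_m$.
\item[(ii)] $\|\cR_\eps\dat\|_{\cY}\lesssim\eps\|\dat\|$.
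\item[(iii)] If $\K$ is monotone, then $\|\cR_\eps\dat\|_{\cE}\lesssim\eta(\tau)\|\dat\|$.
\end{itemize}
\end{proposition}
\begin{proof}
(i) By \eqref{apriori}, the contribution of $u_2$ is $O(\sqrt\eps\|u_2\|_{V_m})$, so we may assume $u_2=0$. Fix a splitting $f=F_1+F_2$ as in the definition of $\cH$, and let $q_\eps,\psi_\eps$ be given by \eqref{corrector}. By Lemma~\ref{Lem:kernel}(ii), $q_\eps\to q_0$ in $L^\infty(H^m)$ and $\|\psi_\eps-\psi_0\|_*\to0$. Moreover $\psi_0\in H^1(V_{m-1})$, because $\delta\psi_0'=F_2'-c^2\psi_0$.

Let $\Sigma_\eps(u_1,u_2,F_1,\psi)=(v,\theta,y)$ be the solution of \eqref{system} with $b=0$. This linear operator is uniformly bounded in the sense of \eqref{E3}. It therefore suffices to prove that
\[
\Sigma_\eps(u_1,0,F_1,\psi_0)\to\Sigma_0(u_1,0,F_1,\psi_0)=:(v,\theta,y)
\]
in the norm on the left-hand side of \eqref{E3}. By uniform boundedness and density, we may assume that $u_1$, $F_1$, and $\psi_0$ involve finitely many modes and that $F_1\in H^1(V_m)$. Then $y=F_1-\delta(Av-\psi_0)\in H^1(V_m)$. The function $\xi=y-\chi y(0)$ satisfies $D\xi=\K_1*\xi'+J*\xi\in L^2(V_m)$, and
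\[
(v,\theta,y)=\Sigma_\eps\big(u_1,\,y(0),\,F_1+\eps D\xi,\,\psi_0\big).
\]
By \eqref{E3}, this differs from $\Sigma_\eps(u_1,0,F_1,\psi_0)$ by $O(\sqrt\eps)$.

(ii) Let $u=S_0\dat$ and $\rho=\cR_\eps\dat$. Solving the ordinary differential equation
\begin{equation}\label{ode}
\delta(Au)'+c^2Au=f-u_{tt}\in L^2(H^m)
\end{equation}
shows that $\|u\|_{L^2(H^{m+2})}\lesssim\|\dat\|$. Put
\[
g=\chi Y_0-\Box u=g_1+g_2,\qquad g_1=\chi u_2-u_{tt},\qquad g_2=c^2A(\chi u_0-u).
\]
Then $g_2(0)=0$ and
\begin{equation}\label{g}
\|g_1\|_{L^2(V_m)}+\|g_2\|_{L^2(H^m)}+\|g_2'\|_{L^2(V_{m-1})}\lesssim\|\dat\|.
\end{equation}
For $\mu\in\cW$ we have $(\mu*g_2)'=\mu*g_2'$, and hence $\|\mu*g\|_{\cH}\lesssim\|\mu\|_{\cW}\|\dat\|$. Subtracting the equations for $S_\eps\dat$ and $u$ gives
\[
\cI_\eps\rho=\eps\K*(Y_0-\Box u)=\eps\K_1*g+\eps\,1*\big(J*g-(\K*\chi')Y_0\big).
\]
Let $\rho^\flat=\eps\So_\eps\big(J*g-(\K*\chi')Y_0\big)$ and $\rho^\sharp=\rho-\rho^\flat$. By \eqref{tail}, $\|(\K*\chi')Y_0\|_{\cF}\lesssim\|\dat\|$. Thus \eqref{apriori} yields
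\begin{equation}\label{split}
\|\rho^\flat\|_{\cX}\lesssim\eps\|\dat\|,\qquad\|\rho^\sharp\|_{\cX}\lesssim\|\dat\|,\qquad\cI_\eps\rho^\sharp=\eps\K_1*g .
\end{equation}
By \eqref{weak}, $\|\rho^\sharp\|_{\cY}\lesssim\eps\|\dat\|$, and (ii) follows.

(iii) Since $\eps\lesssim\eta(\tau)$, only $\rho^\sharp$ has to be estimated. Extend each of $g_1$, $g_2$, and $g_2'$ by zero outside $(0,T)$, and set
\[
\mathfrak g(\omega)=\|\hat g_1(i\omega)\|_{V_m}^2+\|\hat g_2(i\omega)\|_{H^m}^2+\|\widehat{g_2'}(i\omega)\|_{V_{m-1}}^2 .
\]
Plancherel's theorem and \eqref{g} give $\int_\R\mathfrak g\dd\omega\lesssim\|\dat\|^2$. By causality they also give, for every finite measure $\mu$ on $[0,\infty)$,
\begin{equation}\label{multiplier}
\|\mu*g\|_{\cH}^2\lesssim\int_\R|\hat\mu(i\omega)|^2\mathfrak g(\omega)\dd\omega .
\end{equation}
We decompose $g$ with the causal filters $\pp_j(t)=2^j\pp(2^jt)$, $j\ge0$, where
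\[
\pp(t)=(3t-t^2)e^{-t},\qquad\hat\pp(z)=\frac{1+3z}{(1+z)^3},\qquad1-\hat\pp(z)=\frac{3z^2+z^3}{(1+z)^3}.
\]
With $x=2^{-j}|\omega|$ and $\ell_j(\omega)=\min\{x,1/x\}$, we have
\begin{equation}\label{filters}
\begin{gathered}
|\hat\pp_j(i\omega)|\lesssim\min\{1,x^{-2}\},\qquad|1-\hat\pp_j(i\omega)|\lesssim\min\{1,x^2\},\\
|\hat\pp_j(i\omega)-\hat\pp_{j-1}(i\omega)|\lesssim\ell_j(\omega)^2 .
\end{gathered}
\end{equation}
Define
\[
\rho_j=\eps\So_\eps(\K_1*\pp_j'*g),\qquad b_j=\eps\bK(2^{-j}),\qquad c_j^2=\int_\R\ell_j^2\,\mathfrak g\dd\omega .
\]
Then $\sum_jc_j^2\lesssim\|\dat\|^2$, and $\cI_\eps\rho_j=\eps\K_1*\pp_j*g$ because $\pp_j(0)=0$. We estimate $\cX$-norms by \eqref{apriori} and $\cY$-norms by \eqref{weak}. Using \eqref{multiplier}, \eqref{filters}, and \eqref{symbol} with $L=2^j$, we arrive at
\begin{gather*}
\|\rho_j-\rho_{j-1}\|_{\cX}+2^j\|\rho_j-\rho_{j-1}\|_{\cY}\lesssim b_jc_j\qquad(j\ge1),\\
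\|\rho_j\|_{\cX}+2^j\|\rho^\sharp-\rho_j\|_{\cY}\lesssim b_j\|\dat\|\qquad(j\ge0).
\end{gather*}
By \eqref{split}, also $\|\rho^\sharp-\rho_n\|_{\cX}\lesssim(1+b_n)\|\dat\|$. The decomposition
\[
\rho^\sharp=\rho_0+\sum_{j=1}^n(\rho_j-\rho_{j-1})+(\rho^\sharp-\rho_n)
\]
and the Cauchy--Schwarz inequality now give, for every $n\ge0$,
\begin{equation}\label{dyadic}
\|\rho^\sharp\|_{\cE}^2\lesssim\Big(\sum_{j=0}^n2^{-j}b_j^2+2^{-n}b_n(1+b_n)\Big)\|\dat\|^2 .
\end{equation}
Choose the first $n$ with $b_n\ge1$. The last term in the bracket is then at most $2^{1-n}b_n^2$. If there is no such $n$, let $n\to\infty$, and that term disappears. Since $b_{j+1}\le2b_j$, in both cases all $b_j$ in the sum are at most $\max\{2,\bar\eps\bK(1)\}$. The bracket in \eqref{dyadic} is therefore bounded by a constant times
\[
\sum_{j\ge0}2^{-j}\min\{1,b_j\}^2\le2\sum_{j\ge0}\int_{2^{-j-1}}^{2^{-j}}\min\{1,\eps\bK(t)\}^2\dd t=2\eta(\tau)^2 .\qedhere
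\]
\end{proof}

\section{Limiting behavior of the nonlinear equations}\label{Sec:Nonlinear}
Let $u\in\cX$ solve \eqref{limit}, that is, $u=S_0(u_0,u_1,u_2,f-\cN(u))$. A function $u^\tau=u+w$ with $w\in\Xo$ solves \eqref{eq} if and only if $u^\tau=S_\eps(u_0,u_1,u_2,f-\cN(u^\tau))$. Since $\cN(u+w)=\cN(u)+B(u,w)+\frac12B(w,w)$, this is exactly equation \eqref{quadratic} with
\begin{equation}\label{rho}
\rho=\cR_\eps\big(u_0,u_1,u_2,f-\cN(u)\big).
\end{equation}
The two preceding sections thus combine to give our main result.

\begin{theorem}[The singular limit without smallness assumptions]\label{Thm:main}
Let $m\in\{0,1\}$, and let \textup{(K1)} and \textup{(K2)} hold with $T\in(0,\infty]$. Let $u\in\cX$ be a non-degenerate solution of \eqref{limit} with initial data $(u_0,u_1)$ and source $f\in\cH$. Let $\{u_2^\tau\}$ be bounded in $V_m$.

Then there is $\tau_0>0$ such that, for $\tau\in(0,\tau_0]$, equation \eqref{eq} with data $(u_0,u_1,u_2^\tau,f)$ has a unique solution $u^\tau\in\cX$. Moreover, with $C$ independent of $\tau$:
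\begin{itemize}
\item[(i)] $\|u^\tau-u\|_{\cX}\to0$ as $\tau\searrow0$;
\item[(ii)] $\|u^\tau-u\|_{L^\infty(0,T;H^{m+1})}+\|u_t^\tau-u_t\|_{L^2(0,T;H^m)}\le C\tau^a$;
\item[(iii)] $\|u_t^\tau-u_t\|_{L^\infty(0,T;H^m)}=o(\tau^{a/2})$. If $\K$ is monotone, then also
\[
\|u_t^\tau-u_t\|_{L^\infty(0,T;H^m)}\le C\eta(\tau),
\]
with $\eta$ as in \eqref{eta}. For the kernels \eqref{Abel}, this is \eqref{new2}.
\end{itemize}
\end{theorem}
\begin{proof}
By \eqref{bilinear}, $f-\cN(u)\in\cH$. Equation \eqref{ode} with this source shows that $u\in L^2(H^{m+2})$, so Proposition~\ref{Prop:inverse} applies to $u$. By Proposition~\ref{Prop:linlimit}(i), the function $\rho$ in \eqref{rho}, with $u_2=u_2^\tau$, tends to zero in $\cX$. For small $\tau$ we therefore obtain a solution $u^\tau=u+w$ with $\|w\|_{\mathcal Z}\lesssim\|\rho\|_{\mathcal Z}$ for $\mathcal Z\in\{\cX,\cY,\cE\}$. Statements (i)--(iii) follow from Proposition~\ref{Prop:linlimit} and \eqref{Enorm}. By (i), we can choose $\tau_0$ so that $\aaa(u^\tau)\ge\frac12\inf\aaa(u)$. Lemma~\ref{Lem:unique} then gives uniqueness.
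\end{proof}

For $T=\infty$ and small data, Theorem~\ref{Thm:small} with $\tau=0$ supplies the required solution $u$. For data of arbitrary size we have the following statement.

\begin{corollary}[Convergence up to the limiting lifespan]
Let \textup{(K1)}, \textup{(K2)}, and $f\in\cH$ hold on every finite interval. Let $(u_0,u_1)\in(H^{m+2}\cap H_0^1)\times V_{m+1}$ satisfy
\[
\min_{\overline\Omega}\,(1+2k_0u_0+2k_1u_1)>0 .
\]
Let $T^*$ be the supremum of those $T$ for which \eqref{limit} has a non-degenerate solution in $\cX_T$. Then $T^*>0$, and the conclusions of Theorem~\ref{Thm:main} hold for every $T<T^*$.
\end{corollary}
\begin{proof}
Only $T^*>0$ needs proof. Let $n_0=2k_3\nabla u_0\cdot\nabla u_1$ and $\bar u=S_0(u_0,u_1,0,f-n_0)$ on $(0,1)$. By continuity, $\bar u$ is non-degenerate on some interval $(0,t_1)$. The function $\bar u+w$ solves \eqref{limit} if $w$ solves \eqref{quadratic} with $\eps=0$, with $\bar u$ in place of $u$, and with $\rho=\So_0(n_0-\cN(\bar u))$. The gradient part of $n_0-\cN(\bar u)$ vanishes at $t=0$, and all other terms in its $\cH_t$-norm are integrals over $(0,t)$. Hence $\|\rho\|_{\cX_t}\to0$ as $t\searrow0$, and Proposition~\ref{Prop:inverse}(ii) applies on a short subinterval of $(0,t_1)$.
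\end{proof}

\subsection{The full rate in the energy norm}
In the setting of Theorem~\ref{Thm:main}, put $w=u^\tau-u$ and $\bar u=(u+u^\tau)/2$. Subtracting the two equations in the form \eqref{sol} gives
\begin{equation}\label{difference}
\cI_\eps w+1*B(\bar u,w)=\eps\K*(Y_0-\Box u).
\end{equation}
At the level $m=1$, estimate (ii) of the theorem already controls $Aw$ in $L^\infty(L^2)$. We can then read \eqref{difference} as a relaxation equation for $w_t$ and apply a maximum principle.

\begin{theorem}[The rate $\tau^a$ in the energy norm]\label{Thm:full}
In Theorem~\ref{Thm:main}, let $m=1$, let $\K$ be monotone, and assume in addition that $f\in L^\infty(0,T;L^2(\Omega))$. Then, for $\tau\in(0,\tau_0]$,
\[
\|u_t^\tau-u_t\|_{L^\infty(0,T;L^2)}+\|u^\tau-u\|_{L^\infty(0,T;H^2)}\le C\tau^a .
\]
\end{theorem}
\begin{proof}
Let $v=w_t$, and let $G_1,G_2$ be formed from $(\bar u,w)$. By \eqref{Bint}, equation \eqref{difference} reads
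\[
\eps\K*v'+\aaa(\bar u)v=\eps\K*(Y_0-u_{tt}-c^2Au^\tau)-\delta Aw-G_1-1*(c^2Aw+G_2').
\]
We convolve with $\delta_0-E$ and use $E*\K*v'=M*v$. This gives $\eps\K*v'+\aaa(\bar u)v=h$, where
\begin{align*}
h={}&\eps M*(v+Y_0-u_{tt}-c^2Au^\tau)+E*\big(\aaa(\bar u)v-c^2Aw-G_2'\big)\\
&-(\delta_0-E)*(\delta Aw+G_1).
\end{align*}
In \eqref{limit}, every term other than $\aaa(u)u_{tt}$ belongs to $L^\infty(L^2)$. Hence so does $u_{tt}$, and the first term of $h$ is $O(\eps)$ in $L^\infty(L^2)$. By Theorem~\ref{Thm:main}(ii) and \eqref{products}, $Aw$ and $G_1=2k_0\bar u_tw$ are $O(\eps)$ in $L^\infty(L^2)$, while $\aaa(\bar u)v$ and $G_2'$ are $O(\eps)$ in $L^2(L^2)$. Thus $\|h\|_{L^\infty(L^2)}\lesssim\eps$.

Let $\ula=\frac12\inf\aaa(u)$, so that $\aaa(\bar u)\ge\ula$. Put
\[
R=\|h\|_{L^\infty(L^2)}/\ula,\qquad\Psi(v)=\tfrac12(\|v\|_{L^2}-R)_+^2 .
\]
Then $\nabla\Psi(v)=(1-R/\|v\|_{L^2})_+\,v$, and
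\[
\eps(\K*v',\nabla\Psi(v))_{L^2}\le(\|v\|_{L^2}-R)_+\big(\|h\|_{L^2}-\ula\|v\|_{L^2}\big)\le0 .
\]
Lemma~\ref{Lem:monotone}(ii) gives $\K*\Psi(v)\le0$. The function $\Psi(v)$ is continuous and non-negative, and $\K$ is a non-negative measure with positive mass on every interval $[0,t]$, $t>0$. Therefore $\Psi(v)=0$, that is, $\|v\|_{L^\infty(L^2)}\le R\lesssim\eps$.
\end{proof}

\subsection{Optimality of the rates}
The following lower bounds hold for every admissible choice of the constants $k_0,\dots,k_3$.

\begin{theorem}[Optimality]\label{Thm:sharp}
Let $m\in\{0,1\}$ and $T\in(0,\infty]$.
\begin{itemize}
\item[(i)] In Theorem~\ref{Thm:main}, let $u_2$ be independent of $\tau$. Then either $u^\tau=u$ for all $\tau\in(0,\tau_0]$, or $\|u^\tau-u\|_{\cY}\gtrsim\tau^a$ for all $\tau\in(0,\tau_0]$.
\item[(ii)] Let $\K$ be monotone. There are $r_1,C>0$ such that, for all $r\in(0,r_1]$ and $\tau\in(0,\bar\tau]$, the solutions given by Theorem~\ref{Thm:small} satisfy
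\[
\frac{r\,\eta(\tau)}C\le\sup_{\|\dat\|\le r}\|u^\tau_t-u_t\|_{L^\infty(L^2)}\le\sup_{\|\dat\|\le r}\|u^\tau_t-u_t\|_{L^\infty(H^m)}\le Cr\,\eta(\tau).
\]
\item[(iii)] Let $\K$ be given by \eqref{Abel} with $\alpha>1/2$, and let $r$ be sufficiently small. For $\tau=1/\lambda_i$ with $i$ large, there are data with $\|\dat\|\le r$, $u_0=u_2=0$, and $f=0$ for which $\|u^\tau_t-u_t\|_{L^\infty(H^m)}\gtrsim r\sqrt\tau$.
\end{itemize}
\end{theorem}
\begin{proof}
(i) If $\K*(Y_0-\Box u)=0$, then $u$ satisfies \eqref{sol} for every $\eps$, and $u^\tau=u$ by uniqueness. Otherwise choose a finite $t\le T$ such that $1*\K*(Y_0-\Box u)\neq0$ in $L^2_t(V_{-1})$. Integrate \eqref{difference} in time. By \eqref{bilinear} and the identity $1*\Box w=w_t+c^2\,1*Aw$, the resulting left-hand side has norm at most $C(t)\|w\|_{\cY}$ in $L^2_t(V_{-1})$. The right-hand side is $\eps$ times a fixed nonzero function.

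(ii) \emph{Reduction to the linear equation.} If $\|\dat\|\le r\le r_1$, then $\|u\|_{\cX}+\|u^\tau\|_{\cX}\lesssim r$. By \eqref{quadratic} and \eqref{rho},
\[
w=\cR_\eps\dat-\cR_\eps(0,0,0,\cN(u))-\cT_{\bar u}w .
\]
For small $r_1$, Proposition~\ref{Prop:linlimit}(iii), \eqref{bilinear}, and \eqref{T} give
\begin{equation}\label{reduction}
\|w\|_{\cE}\lesssim r\,\eta(\tau),\qquad\|w-\cR_\eps\dat\|_{\cE}\lesssim r^2\eta(\tau).
\end{equation}
In view of \eqref{Enorm}, the first estimate is the upper bound. By the second, it suffices to prove the lower bound for $\cR_\eps\dat$.

\smallskip\noindent\emph{The linear lower bound.} We consider the linear problem on $(0,\infty)$, as we may by Lemma~\ref{Lem:monotone}, and we put $t_0=\min\{1,T\}$. Let $(\lambda,\phi)$ be an eigenpair. For real $z>0$, the Laplace transform of $S_\eps(0,b\phi,0,h\phi)$ is
\begin{equation}\label{Laplace}
\frac{(1+\eps\Phi(z))b+\hat h(z)}{P_\eps(z)}\,\phi,\qquad P_\eps(z)=(1+\eps\Phi(z))(z^2+c^2\lambda)+\delta\lambda z .
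\end{equation}
Take $(\lambda,\phi)=(\lambda_1,\phi_1)$, and write $\cR_\eps(0,0,0,h\phi)=\varrho\,\phi$. The map $h\mapsto\varrho'$ is linear and causal, and it commutes with right shifts. By Proposition~\ref{Prop:linlimit}(iii), it has norm at most $C_1\eta$ from $L^2(0,\infty)$ to the bounded continuous functions, where $\eta=\eta(\tau)$. The Riesz representation theorem thus gives $\varrho'=\gamma*h$ with $\|\gamma\|_{L^2(0,\infty)}\le C_1\eta$.

For $z\ge1$ we have $P_\eps\le(1+\eps\Phi)P_0$ and $P_0\lesssim z^2$. Hence, by \eqref{Laplace} and Lemma~\ref{Lem:monotone}(i),
\[
|\hat\gamma(z)|=\frac{\eps\Phi(z)\,z\,(z^2+c^2\lambda)}{P_\eps(z)P_0(z)}\gtrsim\frac1z\,\frac{\eps\Phi(z)}{1+\eps\Phi(z)}\gtrsim\frac1z\min\{1,\eps\bK(1/z)\}.
\]
We substitute $t=1/z$ and use that $\bK$ is non-increasing. For every $z_0\ge1$ this gives
\[
\|\hat\gamma\|_{L^2(z_0,\infty)}^2\gtrsim\int_0^{1/z_0}\min\{1,\eps\bK(t)\}^2\dd t\ge\frac{\eta^2}{z_0}.
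\]
On the other hand, Hilbert's inequality \cite[Theorem 316]{HLP} says that $\iint\frac{\xi(s)\xi(t)}{s+t}\dd s\dd t\le\pi\|\xi\|_{L^2(0,\infty)}^2$. So the Laplace transform has norm at most $\sqrt\pi$ on $L^2(0,\infty)$. Also, $|\int_{t_0}^\infty e^{-zt}\gamma\dd t|\le C_1\eta\,e^{-zt_0}$ for $z\ge1$. Therefore
\[
\|\hat\gamma\|_{L^2(z_0,\infty)}\le\sqrt\pi\,\|\gamma\|_{L^2(0,t_0)}+C_1\eta\,(2t_0)^{-1/2}e^{-z_0t_0}.
\]
Fixing $z_0$ large, independently of $\tau$, we conclude that $\|\gamma\|_{L^2(0,t_0)}\gtrsim\eta$. Let $h(t)=\gamma(t_0-t)/\|\gamma\|_{L^2(0,t_0)}$ on $(0,t_0)$, and $h=0$ afterwards. Then $\|h\|_{L^2}=1$ and $\varrho'(t_0)=\|\gamma\|_{L^2(0,t_0)}\gtrsim\eta$. Scaling these data to norm $r$ proves the lower bound.

(iii) Now write $\cR_\eps(0,\phi,0,0)=\varrho\,\phi$, where $(\lambda,\phi)=(\lambda_i,\phi_i)$. At $z=\lambda=1/\tau\ge1$ we have $\eps\Phi(z)=(\tau z)^\alpha=1$, and \eqref{Laplace} gives
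\[
z\,\widehat{\varrho'}(z)=\frac{\delta\lambda^4}{P_\eps(\lambda)P_0(\lambda)}\gtrsim1 .
\]
By \eqref{apriori}, $|\varrho'|\lesssim1$ on $(0,\infty)$, uniformly in $i$. So the left-hand side is at most $\sup_{(0,t_0)}|\varrho'|+Ce^{-\lambda t_0}$, and $\sup_{(0,t_0)}|\varrho'|\gtrsim1$ for large $i$. For $u_1=r\phi/\|\phi\|_{V_{m+1}}$, the time derivative of $\cR_\eps\dat$ therefore has norm $\gtrsim r\lambda^{-1/2}=r\sqrt\tau$ in $L^\infty(H^m)$. Since $\eta(\tau)\lesssim\sqrt\tau$ for $\alpha>1/2$, the claim follows from \eqref{reduction}.
\end{proof}

\appendix
\section{Solvability of the problem for a single mode}\label{App}
We show that, for $b=0$, the projection of \eqref{system} onto an eigenfunction with eigenvalue $\lambda$ has a unique solution on every finite interval $(0,t)$, $t\le T$.

We first solve $\xi+\eps D\xi=h$ for $h\in L^2(0,t)$ and $\eps>0$. For $\sigma>0$, the Volterra equation of the second kind
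\[
\sigma\zeta+\eps\K*\zeta+1*\zeta=h
\]
has a solution $\zeta\in L^2(0,t)$; see the proof of Lemma~\ref{Lem:kernel}(ii). The function $\xi_\sigma=1*\zeta$ satisfies $\sigma\xi_\sigma'+\eps\K*\xi_\sigma'+\xi_\sigma=h$ and $\xi_\sigma(0)=0$. Testing with $\xi_\sigma$ and using (K2) gives $\|\xi_\sigma\|_{L^2(0,s)}\le\|h\|_{L^2(0,s)}$ for $s\le t$. A weak limit $\xi$ as $\sigma\searrow0$ obeys the same bounds and satisfies $\eps\K*\xi+1*\xi=1*h$. It is unique by Lemma~\ref{Lem:kernel}(i) with $b=0$. Thus $(1+\eps D)^{-1}$ is a linear contraction on each $L^2(0,s)$. For $\eps=0$ it is the identity.

The projected system can now be written as
\[
\theta'=\lambda v-\psi,\qquad v'=-c^2\theta+\chi u_2+(1+\eps D)^{-1}\big(F_1-\chi u_2-\delta(\lambda v-\psi)\big).
\]
For $X=(v,\theta)$ this has the form $X'=\mathcal LX+H$, where $H\in L^2(0,t)$ and $\mathcal L$ is linear with $\|\mathcal LX\|_{L^2(0,s)}\le C\|X\|_{L^2(0,s)}$ for all $s\le t$. Hence
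\[
|(1*\mathcal LX)(s)|^2\le C^2t\int_0^s|X|^2\dd s' .
\]
Picard iteration therefore converges to a solution $X\in H^1(0,t)$ with the prescribed initial value, and this solution is unique.

\end{document}
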